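\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{klem}[thm]{Key Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Negative curvature and complex products]
{Negative curvature and complex products: \\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seshadri's theorem that no complete K\"ahler
metric on a product of complex manifolds has sectional curvature
$K<c<0$ and Ricci curvature bounded below. The proof applies the
second derivative test twice to one curvature inequality. It uses
neither Yau's Schwarz lemma, nor a generalized maximum principle, nor
Gromov hyperbolicity.
\end{abstract}
\maketitle

\section{Introduction}

Negative curvature tends to be incompatible with product structures.
For compact Riemannian manifolds this is a matter of topology, by
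Preissmann's theorem. H.~Seshadri \cite{ses} showed that for complete
K\"ahler manifolds the complex structure gives an obstruction of its
own. The purpose of this note is to prove his theorem by elementary
means.

\begin{thm}[Seshadri]\label{main}
Let $M_1$ and $M_2$ be complex manifolds of positive dimension, and
let $c<0$ and $d$ be constants. No complete K\"ahler metric on
$M=M_1\times M_2$ has sectional curvature $K<c$ and Ricci curvature
$Ric>d$.
\end{thm}

In particular, a product domain is never a covering space of a compact
K\"ahler manifold with $K<0$.

The case of the polydisc is due to P.~Yang \cite{yan}. We know of
three proofs for arbitrary factors. Each of them applies Yau's Schwarz
lemma \cite{yau}, or a refinement of it, to the projection of $M$ onto
a factor, and then needs a further argument.

Seshadri deduces that the universal cover is bi-Lipschitz to a metric
product, and appeals to the invariance of Gromov hyperbolicity.
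Seshadri and Zheng \cite{sz} take a weighted area of parallel discs
and bound it by the Schwarz lemma on the disc. They use the estimate
for the projection to bound its Laplacian from below, and finish with
the Omori--Yau maximum principle. Tam and Yu \cite{ty} follow a fixed
tangent vector of one factor along the other factor, and use the
estimate for the projection to bound its length. They finish either
with a volume estimate and Takegoshi's maximum principle or, when
$K\le0$, with a barrier made from the distance function. The last two
papers work under weaker hypotheses than Theorem \ref{main}, and their
methods were extended to almost complex manifolds in \cite{tos} and
\cite{fty}.

Our observation is that the projections need not be estimated at all.
Let $V$ be a coordinate vector field on $M_1$, regarded as a vector
field on an open subset of $M$, and let $u=\log|V|$, as in \cite{ty}.
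Negative curvature makes the Levi form of $u$ dominate the metric.
Read in the direction of $V$, this inequality forces $u$ to be bounded
above. Read in the directions of $M_2$, it forbids $u$ to be bounded
above, for otherwise $u-\varepsilon r$, where $r$ is a distance
function, would have a maximum on a slice $\{a\}\times M_2$. The only
result we quote in the proof is the Hessian comparison theorem on a
Cartan--Hadamard manifold.

In the last section, which is not needed for Theorem \ref{main}, we
remove Yau's Schwarz lemma from the K\"ahler case of the
Seshadri--Zheng theorem as well.

\section{Proof}

Let $(M,g,J)$ be a K\"ahler manifold. For a smooth function $f$ and a
real tangent vector $X$, write
$$Lf(X)=\nabla^2f(X,X)+\nabla^2f(JX,JX)$$
for the Levi form. Call a real vector field \emph{constant} in a
holomorphic chart if its coefficients are constant. Constant fields
commute and $\nabla J=0$, so for constant $X$ and $V$ we have
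\begin{equation}\label{const}
\nabla_{JX}V=\nabla_VJX=J\nabla_XV,
\qquad\text{and hence}\qquad \nabla_XX+\nabla_{JX}JX=0 .
\end{equation}
Thus $Lf(X)=X^2f+(JX)^2f$ is the ordinary Laplacian of $f$ along the
complex line in the direction $X$. In particular, $Lf(X)\le0$ if $X$
is tangent to a complex submanifold $N$ at a maximum point of $f|_N$.

The holomorphic bisectional curvature of unit vectors $X$ and $V$ is
$$B(X,V)=\la R(X,V)V,X\ra+\la R(JX,V)V,JX\ra .$$
If $K\le-1$, then $B(X,V)\le-2+\la X,V\ra^2+\la JX,V\ra^2\le-1$.

\begin{klem}\label{key}
Let $g$ be a K\"ahler metric, not necessarily complete, on
$M_1\times M_2$, where $\dim M_1\ge1$. Suppose that $B\le-1$. Then
each $a\in M_1$ has a neighbourhood $U$ such that $U\times M_2$
carries a smooth function $u$ with
$$u\le\log2\qquad\text{and}\qquad Lu(X)\ge|X|^2\quad\text{for all }X.$$
\end{klem}

\begin{proof}
Choose holomorphic coordinates $z=(z_1,\dots,z_m)$ centred at $a$
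which identify a neighbourhood $W$ of $a$ with the polydisc of radius
$2$, and let $U\subset W$ be the polydisc of radius $1$. The vector
field $V=\partial/\partial(\operatorname{Re}z_1)$ is defined and
nonzero on all of $W\times M_2$, and is constant in the product
charts. Put $u=\log|V|$.

If $X$ is constant in such a chart, then $\nabla_XV=\nabla_VX$ gives
$$\tfrac12X^2|V|^2
=|\nabla_XV|^2+\la\nabla_V\nabla_XX,V\ra-\la R(X,V)V,X\ra .$$
Add the same identity for $JX$. By \eqref{const} and $B\le-1$,
$$\tfrac12L(|V|^2)(X)\ge2|\nabla_XV|^2+|X|^2|V|^2 .$$
By the chain rule, and since $V$ and $JV$ are orthogonal and of equal
length,
\begin{equation}\label{levi}
Lu(X)=\frac{L(|V|^2)(X)}{2|V|^2}
-2\,\frac{\la\nabla_XV,V\ra^2+\la\nabla_XV,JV\ra^2}{|V|^4}\ \ge\ |X|^2
\end{equation}
on $W\times M_2$.

Now fix $(z,y)\in U\times M_2$ and set
$\varphi(\zeta)=u(z_1+\zeta,z_2,\dots,z_m,y)$ for $|\zeta|\le1$.
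Taking $X=V$ in \eqref{levi} gives $\Delta\varphi\ge e^{2\varphi}$.
The function $\psi=\varphi+\log(1-|\zeta|^2)$ tends to $-\infty$ at
the unit circle, so it has an interior maximum. At that point
$$0\ge\Delta\psi\ge e^{2\varphi}-\frac4{(1-|\zeta|^2)^2},$$
that is, $e^{2\psi}\le4$. Hence $u(z,y)=\psi(0)\le\max\psi\le\log2$.
\end{proof}

\noindent{\bf Remark:} Inequality \eqref{levi} is the classical
Bochner inequality for a holomorphic vector field, and the last
paragraph is Ahlfors' proof of his Schwarz lemma \cite{ahl}. The use
of discs in one factor comes from \cite{yan} and \cite{sz}. The
function $u$, and the idea of maximizing it on a slice against a
function of the distance, come from the proof of Theorem 1.3 in
\cite{ty}. \vspace{2mm}

We recall the Hessian comparison theorem in the form that we need.

\begin{thm}[see \cite{gw}]\label{comp}
Let $M$ be a complete simply-connected Riemannian manifold with
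$-b^2\le K\le0$, where $b>0$, and let $r$ be the distance from a point
$o$. On $M\setminus\{o\}$ the function $r$ is smooth and
$\nabla^2r\le b\coth(br)\,g$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that such a metric exists. Replacing the factors by the
universal covers of components and rescaling, we may assume that $M$
is simply-connected and $K\le-1$. For an orthonormal basis $(e_j)$ we
have $K(e_1,e_2)\ge\sum_{j>1}K(e_1,e_j)=Ric(e_1,e_1)$, so $K\ge-b^2$
for some $b>0$.

Fix $a\in M_1$, take $u$ from Key Lemma \ref{key}, and let $r$ be the
distance from a point outside the closed set $N=\{a\}\times M_2$. Then
$r$ has a positive lower bound on $N$. By Theorem \ref{comp} there is
a constant $C>0$ with $Lr(X)\le C|X|^2$ at all points of $N$.

Since $u$ is bounded above and $r$ is proper, the restriction of
$f=u-r/(2C)$ to $N$ attains its maximum. For a unit vector $X$ tangent
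to $N$ at a maximum point,
$$0\ge Lf(X)\ge1-\tfrac12 ,$$
which is absurd.
\end{proof}

\section{Negative bisectional curvature on products}

Key Lemma \ref{key} involves only the bisectional curvature. The sign
of $K$ was otherwise used just to get a smooth distance function with
bounded Hessian. We can do without it by quoting Omori's maximum
principle in place of Theorem \ref{comp}.

\begin{thm}[Omori \cite{omo}]\label{omori}
Let $M$ be a connected complete Riemannian manifold with sectional
curvature bounded below, and let $F$ be a smooth function on $M$ which
is bounded above. For each $p\in M$ and $\varepsilon>0$ there is a
point $q$ such that $F(q)\ge F(p)$ and $\nabla^2F<\varepsilon g$
at $q$.
\end{thm}

\begin{thm}[Seshadri--Zheng \cite{sz}, K\"ahler case]\label{bisec}
Theorem \ref{main} remains true with $B<c$ in place of $K<c$.
\end{thm}

\begin{proof}
Suppose that such a metric exists. We may assume that $M$ is connected
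and $B\le-1$. For a unit vector $X$ and an orthonormal basis
$(e_j,Je_j)$ we have $Ric(X,X)=\sum_jB(e_j,X)\le B(e_1,X)$, so $B$ is
bounded. By polarization, the whole curvature tensor is bounded.

Take $a$, $U$ and $u$ as in Key Lemma \ref{key}, and a smooth function
$\chi:M_1\to[0,1]$ with compact support in $U$ and $\chi(a)=1$. Then
$F=\chi e^u$ extends by zero to a smooth function on $M$ with
$0\le F\le2$. Since $\chi$ is constant on each slice
$\{z\}\times M_2$, we have $LF(X)\ge F$ for every unit vector $X$
tangent to a slice. Apply Theorem \ref{omori} with
$p\in\{a\}\times M_2$ and $\varepsilon=F(p)/2>0$. For such a vector
$X$ at $q$ we get $F(p)\le F(q)\le LF(X)<F(p)$, a contradiction.
\end{proof}

The Ricci bound cannot be dropped from Theorem \ref{bisec}: Broder and
Gaussier \cite{bg} have constructed complete K\"ahler metrics with
$B\le-1$ on the polydisc. Seshadri \cite{ses} asked whether it can be
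dropped from Theorem \ref{main}. Our argument does not decide this.

\end{document}
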